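\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\I}{{\mathcal I}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}

\newenvironment{enumroman}{\begin{enumerate}
\renewcommand{\labelenumi}{$(\roman{enumi})$}}{\end{enumerate}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\numberwithin{equation}{section}

\title{\bf Prescribed energy solutions to scaled problems via an exact penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the existence, multiplicity, and bifurcation theorems of Perera and Silva for prescribed energy solutions of scaled problems. Adding one explicit square to the energy produces a coercive functional on the whole space whose critical points at level zero are exactly the desired solutions. No critical point theory on manifolds is needed, and the same functional serves in all six sign cases. The results for Schr\"odinger--Poisson--Slater type equations follow.
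\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns radial solutions with prescribed energy of the Schr\"odinger--Poisson--Slater type equation
\begin{equation} \label{sps}
- \Delta u + \left(\frac{1}{4 \pi |x|} \star u^2\right) u = \lambda\, |u| u + \mu\, |u|^{\sigma - 2}\, u + \nu\, |u|^{\tau - 2}\, u \quad \text{in } \R^3,
\end{equation}
where $18/7 < \sigma < 3 < \tau < 6$, $\lambda \in \R$ is a parameter, and $\mu, \nu$ are constants, not both zero, with $\mu \nu \le 0$. Equations of this kind come from density functional models of many-electron systems (see, e.g., Lieb \cite{Li}). Perera and Silva \cite{PS} derived existence, multiplicity, and bifurcation results for \eqref{sps} from six abstract theorems on scaled operators, one for each sign pattern of $(\mu,\nu)$. Our aim is to prove all of these theorems by a shorter and more elementary argument.

Solutions are sought in the space $E_r(\R^3)$ of radial functions $u \in D^{1,2}(\R^3)$ for which the norm
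\[
\norm{u} = \left[\int_{\R^3} |\nabla u|^2\, dx + \left(\int_{\R^3} \int_{\R^3} \frac{u^2(x)\, u^2(y)}{|x - y|}\, dx\, dy\right)^{1/2}\right]^{1/2}
\]
is finite (see Ruiz \cite{Ru}). They are the critical points of the energy $\Phi_\lambda = I - \lambda J - F - G$, where
\begin{equation} \label{spsfun}
\begin{aligned}
& I(u) = \frac{1}{2} \int_{\R^3} |\nabla u|^2\, dx + \frac{1}{16 \pi} \int_{\R^3} \int_{\R^3} \frac{u^2(x)\, u^2(y)}{|x - y|}\, dx\, dy,\\[5pt]
& J(u) = \frac{1}{3} \int_{\R^3} |u|^3\, dx, \quad F(u) = \frac{\mu}{\sigma} \int_{\R^3} |u|^\sigma\, dx, \quad G(u) = \frac{\nu}{\tau} \int_{\R^3} |u|^\tau\, dx.
\end{aligned}
\end{equation}
Nontrivial solutions with energy $c$ are also the critical points, at level $\lambda$, of the quotient $R_c = (I - F - G - c)/J$, which is denoted by $\lambda_c$ in \cite{PS}.

Each functional in \eqref{spsfun} is homogeneous under the scaling $u_t(x) = t^2\, u(tx)$. The associated Poho\v{z}aev identity says that the energy of a solution equals
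\[
Q(u) = \frac{2}{3}\, \big[(\tau - 3)\, G(u) - (3 - \sigma)\, F(u)\big].
\]
The proof in \cite{PS} takes place on the scaled Nehari manifold $\N_c = \set{Q = c}$. This set is shown to be a $C^1$-Finsler manifold and a natural constraint, on which $R_c$ is bounded from below, is coercive, and satisfies the Palais--Smale condition. Ljusternik--Schnirelmann theory on $C^1$-manifolds then gives critical values $\lambda_{c,k}$, whose dependence on $c$ is studied with the implicit function theorem.

We work instead with the functional
\begin{equation} \label{introP}
P(u) = \Phi_\lambda(u) - c + \frac{2}{|c|}\, \big(Q(u) - c\big)^2
\end{equation}
on all of $E_r(\R^3)$. It is coercive, even when $\Phi_\lambda$ is unbounded from below, so its Palais--Smale sequences are bounded. A single identity, \eqref{key} below, shows both that its critical points at level zero are the solutions with energy $c$ and that the index of $\set{P \le 0}$ jumps exactly when $\lambda$ crosses one of the values $\lambda_{c,k}$. The ordinary deformation lemma in a Banach space therefore suffices. We need no manifold structure on $\N_c$, no Lagrange multipliers, and no implicit function theorem.

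In the statement below, $(\lambda_k)$ is the sequence of minimax eigenvalues of the problem \eqref{sps} with $\mu = \nu = 0$ constructed in Mercuri and Perera \cite{MP} (see \eqref{lk}). The six choices with $\mu, \nu \in \set{0,\pm 1}$ give \cite[Theorems 1.1--1.6]{PS}.

\begin{theorem} \label{thm:sps}
Let $\I = (- \infty,0)$ if $\nu < \mu$ and $\I = (0,\infty)$ if $\nu > \mu$.
\begin{enumroman}
\item The energy of every nontrivial solution of \eqref{sps} lies in $\I$. For $c \in \I$, there are critical values $\lambda_{c,k} \nearrow \infty$ of $R_c$, and \eqref{sps} has a nontrivial solution with energy $c$ when $\lambda = \lambda_{c,k}$.
\item If $\mu > 0$, then for every $\lambda \in \R$ there are nontrivial solutions $v_k$ with $\Phi_\lambda(v_k) \nearrow 0$ and $\norm{v_k} \to 0$. Thus $(\lambda,0)$ is a bifurcation point.
\item If $\nu > 0$, then for every $\lambda \in \R$ there are nontrivial solutions $v_k$ with $\Phi_\lambda(v_k) \nearrow \infty$ and $\norm{v_k} \to \infty$. Thus $(\lambda,\infty)$ is a bifurcation point.
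\item If $\mu, \nu \le 0$, then there is no nontrivial solution when $\lambda \le \lambda_1$, and there are at least $k$ pairs of them when $\lambda > \lambda_k$.
\end{enumroman}
\end{theorem}

Section \ref{sec:abstract} proves the abstract result, Theorem \ref{thm:main}. It contains \cite[Theorems 2.19--2.24]{PS}, with the same values $\lambda_{c,k}$ and the full description of the curves $c \mapsto \lambda_{c,k}$. Theorem \ref{thm:sps} is deduced from it in Section \ref{sec:sps}. No result of \cite{PS} is used.

Several ideas come from earlier work. The abstract setting is due to Mercuri and Perera \cite{MP} and Perera and Silva \cite{PS}, and $R_c$ is a nonlinear Rayleigh quotient in the sense of Il'yasov \cite{Il}. The method of finding solutions for fixed $\lambda$ by intersecting the energy curves with a line is taken from Ramos Quoirin et al.\ \cite{RSS} and \cite{PS}. For the scaling $u_t = tu$, prescribed energy problems are treated in \cite{RSS} and in Leite et al.\ \cite{LRS1,LRS2} by reduction to the unit sphere, as in Szulkin and Weth \cite{SW}; for problems with sign-changing weights, see Perera et al.\ \cite{PRS}. Quadratic and exact penalties are classical in optimization (see, e.g., Hestenes \cite{He} and Burke \cite{Bu}), and unconstrained principles are known for linear eigenvalue problems (see Auchmuty and Rivas \cite{AR} and references therein). What appears to be new is that the Poho\v{z}aev identity makes the penalty in \eqref{introP} globally exact at level zero and that the minimax values are preserved.

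\section{Abstract results} \label{sec:abstract}

We first fix the setting and state the two standard tools that will be used. Next we introduce the penalized functional and use it to obtain the critical values and their dependence on the energy. The main theorem closes the section. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Scaled operators and the index}

Let $W$ be an infinite dimensional reflexive Banach space with a continuous mapping $W \times [0,\infty) \to W,\, (u,t) \mapsto u_t$ such that
\[
(u_t)_{t'} = u_{tt'}, \quad (\alpha u)_t = \alpha u_t, \quad u_0 = 0, \quad u_1 = u \qquad \forall u \in W,\, t, t' \ge 0,\, \alpha \in \R.
\]
Following \cite{MP}, we call $h \in C(W,W^\ast)$ a scaled operator of degree $p > 0$ if it is odd, is bounded on bounded sets, is the derivative of a $C^1$-functional, and satisfies $h(u_t) v_t = t^p\, h(u) v$ for all $u, v \in W$ and $t \ge 0$. The formula $H(u) = \int_0^1 h(\alpha u) u\, d\alpha$ for its potential shows that $H$ is even, is bounded on bounded sets, and satisfies $H(u_t) = t^p H(u)$. We call $h$ completely continuous if $u_j \wto u$ implies $h(u_j) \to h(u)$ in $W^\ast$. In that case also $H(u_j) \to H(u)$, by dominated convergence.

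We write $i(M)$ for the $\Z_2$-cohomological index of Fadell and Rabinowitz \cite{FR}. Here and below, a symmetric set is a subset $M = - M$ of a Banach space that does not contain the origin.

\begin{proposition}[{see \cite{FR} and \cite[Chapter 2]{PAO}}] \label{prop:index}
Let $M$ and $M'$ be symmetric sets.
\begin{enumroman}
\item $i(M) = 0$ if and only if $M = \emptyset$. The unit sphere of a $k$-dimensional space has index $k$.
\item If there is an odd continuous map $M \to M'$, then $i(M) \le i(M')$.
\item If $M, M' \subset W$ are closed, then $i(M \cup M') \le i(M) + i(M')$.
\item If $M$ is compact, then $i(M) < \infty$ and $M$ has a closed symmetric neighborhood with the same index.
\end{enumroman}
\end{proposition}

A functional $P \in C^1(W,\R)$ satisfies the (PS) condition if every sequence along which $P$ is bounded and $P' \to 0$ has a convergent subsequence.

\begin{proposition}[{see \cite[Theorem A.4]{Ra}}] \label{prop:def}
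Let $P \in C^1(W,\R)$ be even and satisfy the {\em (PS)} condition. Let $O$ be an open set, possibly empty, that contains all critical points of $P$ at level zero. Then there are $\eps > 0$ and an odd continuous map $W \to W$ that sends $\set{P \le \eps} \setminus O$ into $\set{P \le - \eps}$.
\end{proposition}

\subsection{Formulation of the problem}

Let $0 < q < s < r$. Let $A, B, f, g$ be scaled operators of degrees $s, s, q, r$, with potentials $I, J, F, G$, respectively. We study the equation
\begin{equation} \label{eq}
A(u) = \lambda B(u) + f(u) + g(u) \quad \text{in } W^\ast,
\end{equation}
whose energy is $\Phi_\lambda = I - \lambda J - F - G$, under the following hypotheses:
\begin{enumerate}
\item[$(H_1)$] $A(u) u > 0$ and $B(u) u > 0$ for $u \ne 0$, and $I(u) \to \infty$ as $\norm{u} \to \infty$,
\item[$(H_2)$] if $u_j \wto u$ and $A(u_j)(u_j - u) \to 0$, then $u_j \to u$ along a subsequence,
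\item[$(H_3)$] $B$, $f$, and $g$ are completely continuous,
\item[$(H_4)$] if $A(u) = \beta B(u) + \gamma f(u) + \delta g(u)$ with $\beta, \gamma, \delta \in \R$, then
\[
s I(u) = s \beta J(u) + q \gamma F(u) + r \delta\, G(u),
\]
\item[$(H_5)$] the signs of $F$ and $G$ on $W \setminus \set{0}$ are given by one of the rows of Table \ref{tab}.
\end{enumerate}
The same row defines the interval $\I$. The last two columns belong to the conclusion of Theorem \ref{thm:main}. All of these hypotheses are among those of \cite{PS}, where $\dim W = \infty$ is implicit.

\begin{table}[ht]
\centering
\begin{tabular}{cc|c|cc}
$F$ & $G$ & $\I$ & $\lim \lambda_{c,k}$ as $c \to \inf \I$ & $\lim \lambda_{c,k}$ as $c \to \sup \I$\\ \hline
$+$ & $0$ & $(- \infty,0)$ & $\lambda_k$ & $- \infty$\\
$-$ & $0$ & $(0,\infty)$ & $\infty$ & $\lambda_k$\\
$0$ & $+$ & $(0,\infty)$ & $\lambda_k$ & $- \infty$\\
$0$ & $-$ & $(- \infty,0)$ & $\infty$ & $\lambda_k$\\
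$+$ & $-$ & $(- \infty,0)$ & $\infty$ & $- \infty$\\
$-$ & $+$ & $(0,\infty)$ & $\infty$ & $- \infty$
\end{tabular}
\caption{The six cases, in the order of \cite[Theorems 2.19--2.24]{PS}.} \label{tab}
\end{table}

By $(H_1)$, $I$ and $J$ are positive on $W \setminus \set{0}$, and $\M = \set{I = 1}$ is a bounded set that meets each orbit $\set{u_t : t > 0}$, $u \ne 0$, exactly once. The eigenvalues of \cite{MP}, of which we use only the definition, are
\begin{equation} \label{lk}
\lambda_k = \inf \Big\{\sup_M\, I/J : M \subset \M \text{ symmetric},\, i(M) \ge k\Big\}.
\end{equation}

Put
\[
Q = \frac{(r - s)\, G - (s - q)\, F}{s}.
\]
By $(H_5)$, $Q(u) \in \I$ for all $u \ne 0$, and
\begin{equation} \label{Q}
s\, |Q(u_t)| = (s - q)\, t^q\, |F(u)| + (r - s)\, t^r\, |G(u)|.
\end{equation}
For $u \ne 0$, this expression increases strictly from $0$ to $\infty$ with $t$. So for $c \in \I$ there is a unique $t = t_c(u) > 0$ with $Q(u_t) = c$, and $t_c$ is even and continuous. Hence $\pi_c(u) = u_{t_c(u)}$ is an odd retraction of $W \setminus \set{0}$ onto $\N_c = \set{Q = c}$. It restricts to a homeomorphism $\M \to \N_c$, with inverse $u \mapsto u_{I(u)^{-1/s}}$. The minimax values of \cite{PS} are
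\begin{equation} \label{lck}
\lambda_{c,k} = \inf \Big\{\sup_M\, R_c : M \subset \N_c \text{ symmetric},\, i(M) \ge k\Big\}, \qquad R_c = \frac{I - F - G - c}{J}.
\end{equation}
Let $K_{\lambda,c}$ be the set of nontrivial solutions of \eqref{eq} with energy $c$. Since $\Phi_\lambda - c = (R_c - \lambda)\, J$, it is also the set of critical points of $R_c$ at level $\lambda$.

If $\Psi$ is a polynomial in $I, J, F, G$, then $t \mapsto \Psi(u_t)$ is smooth on $(0,\infty)$. We write $D\Psi(u)$ for its derivative at $t = 1$. Then
\begin{equation} \label{D}
\frac{d}{dt}\, \frac{\Psi(u_t)}{t^s} = \frac{(D\Psi - s \Psi)(u_t)}{t^{s+1}}, \qquad D\Phi_\lambda - s\, \Phi_\lambda = - s\, Q.
\end{equation}

\begin{lemma} \label{lem:Psi}
Let $\Psi = I - \lambda J - \theta(F,G)$, where $\theta$ is a polynomial.
\begin{enumroman}
\item If $\Psi'(u) = 0$, then $D\Psi(u) = 0$. In particular, $\Phi_\lambda(u) = Q(u)$ for every solution $u$ of \eqref{eq}.
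\item Every bounded sequence with $\Psi'(u_j) \to 0$ has a convergent subsequence.
\end{enumroman}
\end{lemma}

\begin{proof}
Let $\gamma, \delta$ be the partial derivatives of $\theta$, evaluated at $(F,G)$. Then $\Psi' = A - \lambda B - \gamma f - \delta g$ and $D\Psi = sI - s \lambda J - q \gamma F - r \delta\, G$, so $(i)$ follows from $(H_4)$ and \eqref{D}. In $(ii)$ we may assume that $u_j \wto u$. Then $A(u_j)$ converges in $W^\ast$ by $(H_3)$, so $A(u_j)(u_j - u) \to 0$ and $(H_2)$ applies.
\end{proof}

We also need two inequalities. The first is the usual scaling estimate (cf.\ Ianni and Ruiz \cite[Lemma 3.1]{IR}), and the second is proved like Ehrling's lemma.

\begin{lemma} \label{lem:ineq}
Let $(H,p)$ be $(F,q)$ or $(G,r)$. Then $|H|^{s/p} \le C I$ on $W$. If $H \not\equiv 0$ and $\lambda \in \R$, then $\lambda J \le I/2 + C_\lambda\, |H|^{s/p}$ on $W$ for some $C_\lambda > 0$.
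\end{lemma}

\begin{proof}
All terms scale like $t^s$, so it suffices to argue on the bounded set $\M$, where the first inequality is clear. If the second fails, there are $u_j \in \M$ with $\lambda J(u_j) > 1/2 + j\, |H(u_j)|^{s/p}$. The weak limit $u$ of a subsequence satisfies $H(u) = 0$ and $\lambda J(u) \ge 1/2$. This is impossible, since $H$ vanishes only at the origin.
\end{proof}

We have $|F| + |G| \le C\, |Q|$ by \eqref{Q}, and at least one of $F, G$ is not identically zero. Since $s/r < 1 < s/q$, the second inequality of the lemma gives, for each $\lambda \in \R$,
\begin{equation} \label{lower}
\Phi_\lambda \ge \frac{1}{2}\, I - C\, \big(1 + |Q|^{s/q}\big) \quad \text{on } W.
\end{equation}

\subsection{Penalized functional}

Fix an integer $m > s/(2q)$. For $\lambda \in \R$ and $c \in \I$, define
\[
P_{\lambda,c} = \Phi_\lambda - c + 2\, |c|\, \big((Q/c)^m - 1\big)^2, \qquad S_{\lambda,c} = \set{u \in W : P_{\lambda,c}(u) \le 0}.
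\]
The functional $P_{\lambda,c}$ is even, has the form considered in Lemma \ref{lem:Psi}, and satisfies $P_{\lambda,c}(0) \ge |c| > 0$. So the sets $S_{\lambda,c}$ are closed and symmetric. They increase with $\lambda$, and
\begin{equation} \label{SN}
S_{\lambda,c} \cap \N_c = \set{u \in \N_c : R_c(u) \le \lambda}.
\end{equation}
The main point of the paper is that the penalty changes neither the solutions nor the minimax values.

\begin{lemma} \label{lem:exact}
The set of critical points of $P_{\lambda,c}$ at level zero is $K_{\lambda,c}$, and
\begin{equation} \label{jump}
\lambda_{c,k} = \inf \set{\lambda \in \R : i(S_{\lambda,c}) \ge k}.
\end{equation}
\end{lemma}

\begin{proof}
Write $P = P_{\lambda,c}$ and $\rho = Q/c \ge 0$. By \eqref{D},
\begin{equation} \label{key}
DP - sP = 2\, |c|\, (\rho^m - 1) \left[s + \rho^{m-1}\, (2m\, D\rho - s \rho)\right] - sc\, (\rho - 1).
\end{equation}
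By \eqref{Q}, $D\rho \ge q \rho$, so the expression in square brackets is at least $s$. The first term on the right therefore has the sign of $\rho - 1$ and modulus at least $2s\, |c|\, |\rho - 1|$. Hence \emph{$DP - sP$ has the same sign as $\rho - 1$}.

If $P(u) = 0$ and $P'(u) = 0$, then $DP(u) = 0$ by Lemma \ref{lem:Psi} $(i)$, so $\rho(u) = 1$, that is, $u \in \N_c$. The same lemma gives $K_{\lambda,c} \subset \N_c$. At points of $\N_c$ we have $P = \Phi_\lambda - c$ and $P' = \Phi_\lambda'$, and the first assertion follows.

By \eqref{D} and the sign of $DP - sP$, for $u \ne 0$ the function $t \mapsto t^{-s} P(u_t)$ is smallest at $t = t_c(u)$. So $\pi_c$ retracts $S_{\lambda,c}$ onto $S_{\lambda,c} \cap \N_c$, and these two sets have the same index. Now \eqref{jump} follows from \eqref{lck}, \eqref{SN}, and the monotonicity of the index.
\end{proof}

\begin{lemma} \label{lem:coercive}
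Each $P_{\lambda,c}$ is coercive, is bounded from below, and satisfies the {\em (PS)} condition. Given $\lambda \in \R$ and $[a,b] \subset \I$, there is a $C > 0$ such that
\begin{equation} \label{bounds}
\norm{u} \le C, \quad C^{-1} \le J(u) \le C \qquad \forall c \in [a,b],\, u \in S_{\lambda,c}.
\end{equation}
\end{lemma}

\begin{proof}
Since $2m > s/q$, \eqref{lower} gives $P_{\lambda,c} \ge I/2 - C$ for all $c \in [a,b]$. Together with $(H_1)$ and Lemma \ref{lem:Psi} $(ii)$, this proves everything except the lower bound on $J$. Suppose that $c_j \in [a,b]$, $u_j \in S_{\lambda,c_j}$, and $J(u_j) \to 0$. Then $u_j \wto 0$, so $F(u_j), G(u_j) \to 0$. Hence $0 \ge P_{\lambda,c_j}(u_j) \ge |c_j| + o(1)$, a contradiction.
\end{proof}

\subsection{Minimax critical values}

We can now use the classical counting argument for even coercive functionals (cf.\ Clark \cite{Cl}). Let $\Sigma_k$ be the unit sphere of a $k$-dimensional subspace of $W$.

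\begin{proposition} \label{prop:minimax}
For $c \in \I$, the values $\lambda_{c,k}$ are finite and $\lambda_{c,k} \nearrow \infty$. If $j \le k$ and $\lambda_{c,j} = \lambda_{c,k} = \lambda$, then $i(K_{\lambda,c}) \ge k - j + 1$. In particular, $K_{\lambda,c}$ is nonempty, and it is infinite if $j < k$.
\end{proposition}

\begin{proof}
The compact set $\pi_c(\Sigma_k)$ is admissible in \eqref{lck}, so $\lambda_{c,k} < \infty$. If $\lambda < 0$ and $u \in S_{\lambda,c} \subset S_{0,c}$, then $0 \ge P_{0,c}(u) + |\lambda|\, J(u) \ge - C + |\lambda|/C$ by Lemma \ref{lem:coercive}. So $S_{\lambda,c}$ is empty for $\lambda < - C^2$, and $\lambda_{c,1} > - \infty$.

For any $\lambda$, by \eqref{bounds} and $(H_3)$, every sequence in $B(S_{\lambda,c})$ has a subsequence converging to some $B(u)$ with $u \ne 0$, and $B(u) \ne 0$ by $(H_1)$. Thus the odd map $B$ sends $S_{\lambda,c}$ into a compact symmetric subset of $W^\ast \setminus \set{0}$. So $i(S_{\lambda,c}) < \infty$, and $\lambda_{c,k} \nearrow \infty$ by \eqref{jump}.

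Now let $\lambda = \lambda_{c,j} = \lambda_{c,k}$ and $P = P_{\lambda,c}$. The set $K_{\lambda,c}$ is compact by Lemmas \ref{lem:exact} and \ref{lem:coercive}. Let $U$ be a closed symmetric neighborhood of it with the same index (empty if $K_{\lambda,c}$ is), let $O$ be the interior of $U$, and take $\eps$ from Proposition \ref{prop:def}. Since $P_{\lambda \pm \delta,c} = P \mp \delta J$ and $J$ is bounded on $S_{\lambda + 1,c}$, for small $\delta > 0$ we have
\[
S_{\lambda + \delta,c} \subset \set{P \le \eps}, \qquad \set{P \le - \eps} \subset S_{\lambda - \delta,c}.
\]
So there is an odd continuous map $S_{\lambda + \delta,c} \setminus O \to S_{\lambda - \delta,c}$. By \eqref{jump} and Proposition \ref{prop:index},
\[
k \le i(S_{\lambda + \delta,c}) \le i(S_{\lambda - \delta,c}) + i(U) \le j - 1 + i(K_{\lambda,c}).
\]
Finally, a finite symmetric set has an odd map to $\set{\pm 1}$, so its index is at most $1$.
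\end{proof}

\subsection{Analysis of the curves}

\begin{proposition} \label{prop:curves}
The function $c \mapsto \lambda_{c,k}$ is strictly decreasing and locally Lipschitz on $\I$.
\end{proposition}

\begin{proof}
Let $a < b$ in $\I$, let $T = \lambda_{a,k} + 1$, and let $C$ be the constant in \eqref{bounds} for the sets $S_{T,c}$, $c \in [a,b]$. By \eqref{D}, the derivative of $t \mapsto R_c(u_t)$ has the sign of $c - Q(u_t)$. So the point where an orbit meets $\N_c$ maximizes $R_c$ on that orbit if $c > 0$, and minimizes it if $c < 0$.

Let $\lambda \in (\lambda_{a,k},T]$, $u \in S_{\lambda,a} \cap \N_a$, and $v = \pi_b(u)$. Then $R_a(v) \le R_a(u)$ if $a > 0$, and $R_b(v) \le R_b(u)$ if $b < 0$. Since $R_b = R_a - (b - a)/J$, in both cases
\[
R_b(v) \le \lambda - \frac{b - a}{\max \set{J(u),J(v)}}.
\]
In particular $v \in S_{T,b}$, so the denominator is at most $C$. The set of all such $v$ has index at least $k$. Letting $\lambda \searrow \lambda_{a,k}$, we get $\lambda_{b,k} \le \lambda_{a,k} - (b - a)/C$.

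Next let $c, c' \in [a,b]$ and $\lambda \in (\lambda_{c,k},T]$. By \eqref{bounds}, on $S_{\lambda,c}$ the functional $Q$ is bounded and $J \ge C^{-1}$. So $|P_{\lambda,c'} - P_{\lambda,c}| \le L\, |c' - c|\, J$ there, with $L$ independent of $c, c', \lambda$. Hence $S_{\lambda,c} \subset S_{\lambda + L |c' - c|,\, c'}$, and \eqref{jump} gives $\lambda_{c',k} \le \lambda_{c,k} + L\, |c' - c|$.
\end{proof}

All the limits in Table \ref{tab} follow from one rule: the sign of $F$ decides the limit as $|c| \to 0$, and the sign of $G$ decides the limit as $|c| \to \infty$.

\begin{proposition} \label{prop:limits}
Let $c \in \I$, and let either $H = F$ and $|c| \to 0$, or $H = G$ and $|c| \to \infty$. Then $\lambda_{c,k}$ tends to $- \infty$, $\lambda_k$, or $\infty$ according as $H > 0$, $H = 0$, or $H < 0$ on $W \setminus \set{0}$.
\end{proposition}

\begin{proof}
Let $\widetilde{H}$ be the other one of $F, G$, and let $p, \widetilde{p}$ be the degrees of $H, \widetilde{H}$. Substituting $c = Q$ in the definition of $R_c$ gives
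\begin{equation} \label{RN}
R_c = \frac{sI - pH - \widetilde{p}\, \widetilde{H}}{sJ} \quad \text{on } \N_c.
\end{equation}

Let $H > 0$. Here we test with a compact set, as in \cite{PS}. By \eqref{Q}, $t = t_c(u)$ tends to $0$ or $\infty$ together with $|c|$, uniformly for $u \in \Sigma_k$. In either case $t^{p - s} \to \infty$ and $t^{\widetilde{p} - s} \to 0$, so
\[
\lambda_{c,k} \le \max_{u \in \Sigma_k}\, \frac{sI(u) - p\, t^{p - s} H(u) - \widetilde{p}\, t^{\widetilde{p} - s} \widetilde{H}(u)}{sJ(u)} \to - \infty.
\]

Let $H = 0$. On $\N_c$ we have $|\widetilde{H}| = s\, |c|/|\widetilde{p} - s|$, so $|\widetilde{H}|/I \le C\, |c|^{1 - s/\widetilde{p}} \to 0$ by Lemma \ref{lem:ineq}. Thus $R_c = (1 + o(1))\, I/J$ uniformly on $\N_c$. The odd homeomorphism $\pi_c : \M \to \N_c$ preserves $I/J$, so $\lambda_{c,k} = (1 + o(1))\, \lambda_k$.

Let $H < 0$, and fix $\lambda \in \R$. Suppose that $u \in \N_c$ and $R_c(u) \le \lambda$, and put $x = |H(u)|$, $y = |\widetilde{H}(u)|$. Then $sI(u) + px \le s \lambda J(u) + \widetilde{p}\, y$ by \eqref{RN}, and the two inequalities of Lemma \ref{lem:ineq} give
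\[
x + y^{s/\widetilde{p}} \le C\, (x^{s/p} + y),
\]
with $C$ independent of $u$ and $c$. If $s/\widetilde{p} < 1 < s/p$, this fails for small $x + y > 0$. If $s/p < 1 < s/\widetilde{p}$, it fails for large $x + y$. By \eqref{Q}, $x + y$ is comparable to $|c|$. So eventually $R_c > \lambda$ on $\N_c$, and then $\lambda_{c,k} \ge \lambda$.
\end{proof}

\subsection{Main results}

\begin{theorem} \label{thm:main}
Assume $(H_1)$--$(H_5)$.
\begin{enumroman}
\item The energy of every nontrivial solution of \eqref{eq} lies in $\I$. For $c \in \I$, the numbers $\lambda_{c,k} \nearrow \infty$ are critical values of $R_c$. Equation \eqref{eq} has a nontrivial solution with energy $c$ when $\lambda = \lambda_{c,k}$, and none when $\lambda < \lambda_{c,1}$.
\item Each function $c \mapsto \lambda_{c,k}$ is continuous and strictly decreasing on $\I$, with the limits listed in Table \ref{tab}.
\item If $F > 0$, then for every $\lambda \in \R$ there are nontrivial solutions $v_k$ with $\Phi_\lambda(v_k) \nearrow 0$ and $\norm{v_k} \to 0$.
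\item If $G > 0$, then for every $\lambda \in \R$ there are nontrivial solutions $v_k$ with $\Phi_\lambda(v_k) \nearrow \infty$ and $\norm{v_k} \to \infty$.
\item If $F, G \le 0$, then there is no nontrivial solution when $\lambda \le \lambda_1$, and there are at least $k$ pairs of them when $\lambda > \lambda_k$.
\end{enumroman}
\end{theorem}

\begin{proof}
A nontrivial solution $u$ has energy $c = Q(u) \in \I$ by Lemma \ref{lem:Psi} $(i)$. Then $u \in S_{\lambda,c}$, so $\lambda \ge \lambda_{c,1}$. The rest of $(i)$ is Proposition \ref{prop:minimax}, and $(ii)$ is Propositions \ref{prop:curves} and \ref{prop:limits}.

In $(iii)$ and $(iv)$, $\lambda_{c,k} \to - \infty$ as $c \to \sup \I$. Given $a \in \I$, for all large $k$ we have $\lambda_{a,k} > \lambda$, so the equation $\lambda_{c,k} = \lambda$ has a unique root $c_k \in \I$, and $c_k > a$. Since $\lambda_{c,k+1} \ge \lambda_{c,k}$, also $c_{k+1} \ge c_k$. Thus $c_k \nearrow \sup \I$. Choose $v_k \in K_{\lambda,c_k}$, so that $\Phi_\lambda(v_k) = Q(v_k) = c_k$. In $(iv)$, $c_k \to \infty$, so $\norm{v_k} \to \infty$ because $Q$ is bounded on bounded sets. In $(iii)$, $c_k \to 0$, so $(v_k)$ is bounded by \eqref{lower} and relatively compact by Lemma \ref{lem:Psi} $(ii)$. Each limit point $v$ satisfies $Q(v) = 0$ and hence is zero, so $v_k \to 0$.

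In $(v)$, any $u \in K_{\lambda,c}$ satisfies $\lambda = R_c(u) > I(u)/J(u) \ge \lambda_1$ by \eqref{RN} and \eqref{lk}. If $\lambda > \lambda_k$, then $(ii)$ gives $c_1,\dots,c_k \in \I$ with $\lambda_{c_j,j} = \lambda$. If these are distinct, we obtain $k$ pairs of solutions with different energies. If two of them coincide, Proposition \ref{prop:minimax} gives infinitely many solutions with that energy.
\end{proof}

\section{Proof of Theorem \ref{thm:sps}} \label{sec:sps}

We apply Theorem \ref{thm:main} in $W = E_r(\R^3)$ with $u_t = t^2\, u(t\, \cdot)$. The derivatives $A, B, f, g$ of the functionals \eqref{spsfun} are scaled operators with $s = 3$, $q = 2 \sigma - 3$, and $r = 2 \tau - 3$. Since $2q > 3$, we may take $m = 1$, which gives the functional \eqref{introP}.

We use the same known facts about $E_r(\R^3)$ as \cite{PS}. This space is uniformly convex, hence reflexive, and it is compactly embedded in $L^p(\R^3)$ for $18/7 < p < 6$ (see Ruiz \cite{Ru}, in particular Theorem 1.2 there). The embeddings give $(H_3)$. The map $(u,t) \mapsto u_t$ is continuous and $A$ satisfies $(H_2)$ (see Mercuri and Perera \cite[Lemmas 3.1 and 3.2]{MP}). Hypotheses $(H_1)$ and $(H_5)$ are evident from \eqref{spsfun}.

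For $(H_4)$, let $A(u) = \beta B(u) + \gamma f(u) + \delta g(u)$. This means that $- \Delta u + \phi u = V'(u)$, where
\[
\phi = \frac{1}{4 \pi |x|} \star u^2, \qquad V(z) = \frac{\beta}{3}\, |z|^3 + \frac{\gamma \mu}{\sigma}\, |z|^\sigma + \frac{\delta \nu}{\tau}\, |z|^\tau.
\]
Testing with $u$ and the Poho\v{z}aev identity give, respectively,
\begin{equation} \label{poh}
\begin{aligned}
& \int_{\R^3} \big(|\nabla u|^2 + \phi u^2\big)\, dx = \int_{\R^3} V'(u)\, u\, dx,\\[5pt]
& \int_{\R^3} \Big(\frac{1}{2}\, |\nabla u|^2 + \frac{5}{4}\, \phi u^2\Big)\, dx = 3 \int_{\R^3} V(u)\, dx.
\end{aligned}
\end{equation}
Twice the first equation minus the second is $3 I(u) = 3 \beta J(u) + q \gamma F(u) + r \delta\, G(u)$, as required.

The second identity in \eqref{poh} is stated for a single power in Ianni and Ruiz \cite[Proposition 2.5]{IR}, so we recall the standard argument, which covers the present $V$. The radial functions $u, \phi \in D^{1,2}(\R^3)$ are continuous away from the origin, so $u$ is $C^2$ there by the radial form of the equation. Let $X(x) = \chi(|x|)\, x$ with $\chi \in C_c^\infty(0,\infty)$. Testing with $X \cdot \nabla u$, integrating by parts, and symmetrizing in $x$ and $y$ gives
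\begin{multline*}
\int_{\R^3} \Big[(\nabla X)\, \nabla u \cdot \nabla u + \Big(V(u) - \frac{1}{2}\, |\nabla u|^2\Big) \dv X\Big]\, dx\\
= \frac{1}{16 \pi} \int_{\R^3} \int_{\R^3} \frac{u^2(x)\, u^2(y)}{|x - y|} \left[2 \dv X(x) - \frac{(X(x) - X(y)) \cdot (x - y)}{|x - y|^2}\right] dx\, dy.
\end{multline*}
Take $\chi = \chi_n$ equal to $1$ on $[1/n,n]$, with $|\chi_n(t)| + t\, |\chi_n'(t)| \le C$. The corresponding fields are uniformly Lipschitz, so by dominated convergence the last identity also holds for $X(x) = x$. This is the second identity in \eqref{poh}. All hypotheses of Theorem \ref{thm:main} are now verified, and Theorem \ref{thm:sps} follows. \qed

\end{document}
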